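\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Butterfly Effects in a Shell Model of Turbulence:\\
Sharp Predictability Time and Noise Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ``real butterfly effect'' is the claim that vanishingly weak noise spoils the forecast of a rough flow in a finite time. For the Sabra shell model with thermal noise of amplitude $\sigma$, dimensional arguments give a power law for the Finite Size Lyapunov Exponent (FSLE) and a noise threshold for spontaneous stochasticity. Here we prove matching upper and lower bounds for the unforced model with its standard parameters. For each H\"older exponent $h$ close to $1$ we construct a steady state for which, outside thin bands of parameters, the error reaches size $\delta$ in a time comparable to $\delta^{(1-h)/h}+[Re^{-(1-h)/2}\ln(1/\sigma)]^{2/(1+h)}$. The limiting FSLE is comparable to $\delta^{1-1/h}$, as predicted. The threshold, $\ln(1/\sigma)\sim Re^{(1-h)/2}$, is not the predicted one, and at the threshold randomness appears after a finite delay that the FSLE does not register. The lower bound on the time holds for all $0<h<1$. It yields states with Kolmogorov scaling whose inviscid limit is deterministic although the noise vanishes more slowly than $\exp(-Re^{1/2})$.
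\end{abstract}

\maketitle

\section{Introduction}

Suppose that a forecaster could make every source of noise ten times weaker. How much longer would the forecast remain useful? In a chaotic system with one time scale, each such improvement buys the same extra time. Lorenz \cite{lorenz} and Lilly \cite{lilly} argued that in a flow with many scales it buys almost nothing, because errors pass from small, fast eddies to large ones in a bounded total time. If this remains true as viscosity and noise both vanish, the limit is random, and one speaks of Eulerian spontaneous stochasticity \cite{mailybaev16,bandak24}.

Recently, Valad\~ao et al.\ \cite{valadao} organized these ideas around the FSLE $\lambda(\delta)$, the growth rate of an error of size $\delta$ \cite{aurell}. Following Ruelle \cite{ruelle} and Bandak et al.\ \cite{bandak24}, they let thermal noise grow exponentially on the Kolmogorov time $\tau_\eta$ and then cascade to larger scales. For velocities $u_n\sim k_n^{-h}$, and up to constants, this reasoning gives
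\begin{equation}
\lambda(\delta)\sim\delta^{-\gamma},\qquad
T_p(\delta)\sim\delta^{\gamma}+\tau_\eta\ln(1/\sigma),\qquad
\gamma=\frac{1-h}{h},
\label{eq:classical}
\end{equation}
where $T_p$ is the predictability time. For $h=1/3$ one recovers $\lambda\sim\delta^{-2}$, together with the criterion that any noise vanishing more slowly than $\exp(-Re^{1/2})$ produces spontaneous stochasticity.

For the Sabra model, the published support for this picture comes from simulations and renormalization group arguments \cite{valadao,bandak24,mailybaev25}. Kim \cite{kim} proved that the inviscid model blows up, and left the question of randomness open. Exact results are available for discrete-time models \cite{cat} and, including a noise threshold, for a one-dimensional singular equation \cite{eyink}. For the forced two-dimensional Euler equations, Albritton, Colombo and Mescolini \cite{acm} found a power-law threshold on the size of initial perturbations, below which vanishing viscosity selects one solution. Transfers from small to large scales give non-uniqueness in a dyadic model \cite{palasek} and, in the work of Hou et al.\ \cite{hou} and the Euler constructions described there, in the fluid equations. Our chain of unstable scales is of this last kind. In Ref.~\cite{hou}, however, the perturbation is tuned by a shooting argument. Thermal noise cannot be tuned, and we must allow each scale to saturate.

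In this paper we prove the first relation in (\ref{eq:classical}), and a corrected form of the second, for a family of steady states of the Sabra model. We are not aware of earlier matching bounds on the predictability time, or of a proved noise threshold, for this model. Our upper bound on $T_p$ needs $h$ close to $1$, and does not reach $h=1/3$.

The paper is organized as follows. Section~\ref{sec:model} introduces the model and the states. Section~\ref{sec:pred} gives the bounds on the predictability time and the FSLE, and Sec.~\ref{sec:ss} the noise threshold. Section~\ref{sec:disc} discusses their scope. The inverse cascade of errors is proved in Appendix~\ref{app}.

\section{Shell model for turbulence\label{sec:model}}

\subsection{Sabra model with thermal noise}

With $k_n=2^n$ and $\nu=1/Re$, the model \cite{lvov,bandak22} reads
\begin{align}
\dot u_n&=B_n(u)-\nu k_n^2u_n+(2\nu\sigma^2)^{1/2}k_n\xi_n,\qquad n=1,\dots,N,\label{eq:sabra}\\
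B_n(u)&=i\left(k_{n+1}u_{n+2}u_{n+1}^*-\tfrac12k_nu_{n+1}u_{n-1}^*+\tfrac12k_{n-1}u_{n-1}u_{n-2}\right).\nonumber
\end{align}
Shells outside $1,\dots,N$ vanish, and the $\xi_n$ are independent, circular, complex white noises of unit intensity. The nonlinearity conserves the Euclidean norm $\|u\|$. The law of the dynamics is invariant under
\begin{equation}
u_n\mapsto e^{2\pi i\mathcal F_n/3}u_n,
\label{eq:sym}
\end{equation}
where $\mathcal F_n=1,1,2,3,\dots$ are the Fibonacci numbers. This rotation fixes shell $n$ exactly when $4$ divides $n$.

By \emph{the limit} we mean any sequence of parameters with
\begin{equation}
Re\to\infty,\qquad 0<\sigma\le Re^{-1},\qquad Re^{3/4}\le k_N\le Re^{4/5}.
\label{eq:limit}
\end{equation}
We set $S=\ln(1/\sigma)$ and fix a finite time horizon $t_*$. ``With high probability'' means with probability tending to one in the limit.

\subsection{Sparse steady states}

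Call $u^0$ \emph{sparse with exponent} $h\in(0,1)$ if $0\le u_n^0\le k_n^{-h}$ and $u^0_n=0$ unless $4$ divides $n$. No triad contains two occupied shells, so $u^0$ is an inviscid steady state. Without noise the solution is
\[
\bar u_n(t)=u_n^0e^{-\nu k_n^2t},
\]
much as for a shear flow \cite{btw}. We always start (\ref{eq:sabra}) from $u^0$.

Consider a perturbation $w$ of $\bar u$. At linear order, an occupied shell $p$ couples the shells $p-2,p-1,p+1,p+2$ at the rate $r_p(t)=k_p\bar u_p(t)$. For even $p/4$, describe these shells by the coordinates $(iw_{p-2}^*,w_{p-1},iw_{p+1},w_{p+2})$. For odd $p/4$, use the images of these four numbers under $y\mapsto iy^*$. The two rules agree on shared shells. Substitution in $B$ shows that shell $p$ contributes $r_p\mathsf K$ to the linearized dynamics, where
\begin{equation}
\mathsf K=\begin{pmatrix}0&1/2&0&0\\-1/4&0&1&0\\0&-1/2&0&1\\0&0&1&0\end{pmatrix}.
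\label{eq:K}
\end{equation}
The linearization $L(t)$ is the sum of these contributions. It is a real matrix, tridiagonal on the shells not divisible by $4$ and zero on the others, and $\|L\|\le2\max_pr_p$. From now on perturbations are written in these coordinates. The change is an isometry on each shell, so it affects neither the law of the noise nor the size of the terms of $B$.

\section{Predictability of sparse states\label{sec:pred}}

\subsection{Characteristic scales and times}

Let $T_p(\delta)$ be the first time at which the forecast error $\|u-\bar u\|$ reaches $\delta$, or $t_*$ if it has not done so by then. The FSLE is defined through the mean doubling time,
\[
\lambda(\delta)=\frac{\ln2}{\langle T_p(2\delta)-T_p(\delta)\rangle}.
\]

A shell of amplitude $k^{-h}$ lives for a time $1/(\nu k^2)$, during which it completes $Re\,k^{-1-h}$ turnovers. It completes one at the dissipative scale, where the turnover time is $\tau_\eta=Re^{-(1-h)/(1+h)}$. Amplifying the noise, however, takes about $S$ turnovers. The smallest eddy that lasts this long has lifetime
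\begin{equation}
T_d=\tau_\eta S^{2/(1+h)}=\left(Re^{-(1-h)/2}S\right)^{2/(1+h)}.
\label{eq:Td}
\end{equation}
We now show that $T_d$ replaces $\tau_\eta S$ in (\ref{eq:classical}).

\subsection{Lower bounds on the predictability time}

\begin{theorem}\label{th:lower}
For every sparse state with exponent $h\in(0,1)$ there is $c=c(h)>0$ such that, with high probability,
\[
T_p(\sigma^{1/2})\ge\min\{t_*,T_d/100\},\qquad
T_p(2\delta)\ge\min\{t_*,T_p(\delta)+c\delta^\gamma\}\quad\text{for all }\sigma^{1/2}\le\delta\le1.
\]
\end{theorem}

\noindent\emph{Proof.} Let $z$ solve (\ref{eq:sabra}) without $B$, with $z(0)=0$. Each $z_n$ is an Ornstein--Uhlenbeck process with variance at most $\sigma^2$ and relaxation rate at most $Re$. Hence $|z_n|$ exceeds $\sigma S$ before time $t_*$ with probability at most $C(1+Re\,t_*)e^{-cS^2}$. Since $N\le2S$ and $Re\le e^S$, with high probability
\begin{equation}
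\sup_{t\le t_*}\|z(t)\|\le\zeta:=\sigma S^2 .
\label{eq:z}
\end{equation}
We work on this event throughout the paper. Note that $k_N\zeta\to0$.

The variable $x=u-\bar u-z$ satisfies $x(0)=0$ and
\begin{equation}
\dot x=L(x+z)+B(x+z)-\nu k^2x .
\label{eq:x}
\end{equation}
Fix a cut $n$, and let $x'$ be $x$ plus the part of $\bar u$ on the shells beyond $n$. Then $x'$ solves (\ref{eq:x}) with the matrix $L'$ built from the occupied shells $p\le n$ only. Energy conservation removes the term $B(x')$, so
\begin{equation}
\frac{d}{dt}\|x'\|\le\|L'(x'+z)\|+Ck_N\zeta\,(\|x'\|+\zeta).
\label{eq:energy}
\end{equation}
Here and below, derivatives of norms are upper right derivatives. Thus $\|x'\|+\zeta$ grows at most by the factor $\exp(2\int\max_{p\le n}r_p\,dt+o(1))$.

First take $n=N$. Since $r_p(t)\le(\nu t)^{-(1-h)/2}$,
\[
\|u-\bar u\|\le2\zeta\exp\left[4S\,(t/T_d)^{(1+h)/2}\right].
\]
For $t\le T_d/100$ this is at most $2\sigma^{3/5}S^2<\sigma^{1/2}$.

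Next choose $n$ with $k_n\le C\delta^{-1/h}$ such that the part of $u^0$ beyond $n$ has norm at most $\delta/8$. At time $T_p(\delta)$ we have $\|x'\|+\zeta\le1.2\,\delta$. During a further time $k_n^{h-1}/8\ge c\delta^\gamma$ this grows by a factor less than $1.3$, so the error stays below $2\delta$. $\square$

\subsection{Inverse cascade of errors and the FSLE}

To reach these bounds we need a state in which errors do cascade. Let $\theta$ and $\beta$ be small absolute constants, fixed in Appendix~\ref{app}. For $h$ close to $1$ put
\[
g=\left\lceil\frac{\beta}{(1-h)\ln16}\right\rceil,\qquad p_j=p_0+4gj,\qquad U_j=k_{p_j}^{-h},\qquad\Omega_j=k_{p_j}U_j,
\]
where $p_0$ is a multiple of $4$ in $[0,4g)$. Then $g$ is large and $\beta\le\ln(\Omega_{j+1}/\Omega_j)\le2\beta$. Define
\begin{equation}
u^0_{p_j}=U_j,\qquad u^0_{p_j-4i}=\theta\,8^iU_j\qquad(j\ge1,\ 1\le i<g),
\label{eq:datum}
\end{equation}
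with all other shells empty. For $h\ge3/4$ this state is sparse with exponent $h$. We call $p_j$ a \emph{peak}. On its large-scale side lies a \emph{valley}, where the turnover rates $\theta2^{-i}\Omega_j$ are small.

The Reynolds number of peak $j$ is $Re_j=\Omega_j/(\nu k_{p_j}^2)$. We call the parameters \emph{admissible} if no $Re_j/S$ lies in $(g^{-2},g^2)$. This says that no peak decays on the same time scale on which it would amplify the noise. The excluded bands occupy a fraction less than $(\ln g)/g$ of the $\ln(Re/S)$ axis, which tends to zero as $h\to1$.

\begin{theorem}\label{th:main}
There is $h_0<1$ such that the following holds for $h_0<h<1$ and the state (\ref{eq:datum}). Take an admissible limit in which $T_d$ stays bounded, and let $t_*$ be large enough. Then, with positive constants $c,C,\delta_0$ depending only on $h$:

(i) With high probability, for all $2\sigma^{1/2}\le\delta\le\delta_0$,
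\begin{equation}
c\,(T_d+\delta^\gamma)\le T_p(\delta)\le C\,(T_d+\delta^\gamma).
\label{eq:main}
\end{equation}

(ii) For each fixed $\delta\le\delta_0$,
\begin{equation}
c\,\delta^{-\gamma}\le\liminf\lambda(\delta)\le\limsup\lambda(\delta)\le C\,\delta^{-\gamma}.
\label{eq:fsle}
\end{equation}
\end{theorem}

The idea is as follows. Peak $j$ is unstable, with a growth rate $\mu_j\propto\Omega_j$. Suppose that peak $j+1$ saturates at $t=0$. It sends a signal $s(t)$ through its valley, which seeds peak $j$ with an amplitude proportional to $\int e^{-\mu_jt}s(t)\,dt$. For $t>0$ we know nothing about $s$ beyond an energy bound, so this part of the integral is of order one and of unknown phase. For $t<0$ we have $s\propto e^{\mu_{j+1}t}$, which contributes $1/(\mu_{j+1}-\mu_j)\sim1/\beta$. When $\beta$ is small, nothing the saturated shells do can cancel the seed.

Appendix~\ref{app} turns this into a proof of the next statement. Let $J$ be the last peak with $Re_J\ge g^2S$. Since $T_d$ is bounded, $J\to\infty$ in the limit.

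\begin{proposition}\label{prop}
In the setting of Theorem~\ref{th:main}, with high probability there are times $t_J<t_{J-1}<\dots<t_1$ such that
\[
t_J\le\frac{2S}{\Omega_J},\qquad t_j-t_{j+1}\le\frac{2g^2}{\Omega_{j+1}},\qquad
\sup_{t\le t_j}\|u-\bar u\|\le2U_j,\qquad|u_{p_j-2}(t_j)|\ge c_0U_j,
\]
where $c_0>0$ is an absolute constant.
\end{proposition}

\noindent\emph{Proof of Theorem~\ref{th:main}.} Theorem~\ref{th:lower} gives the lower bounds on $T_p$ and on the doubling time. From $Re_{J+1}\le S$ we get $S/\Omega_J\le2T_d$. Also $1/\Omega_j=U_j^\gamma$, and summing the geometric series gives $t_j-t_J\le CU_j^\gamma$.

For (i), let $j\le J$ be the largest index with $c_0U_j\ge\delta$. Then $T_p(\delta)\le t_j$, because $\bar u_{p_j-2}=0$. If $j=J$, this is at most $4T_d$. Otherwise $U_j\le C\delta$, and $t_j\le4T_d+C\delta^\gamma$.

For (ii), let $j$ be the largest index with $c_0U_j\ge2\delta$, and $j'$ the smallest with $2U_{j'}<\delta$. Eventually $j'\le J$, and then
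\[
T_p(2\delta)-T_p(\delta)\le t_j-t_{j'}\le C\delta^\gamma .
\]
The exceptional event contributes $o(1)$ to the mean, since all times are at most $t_*$. $\square$

\section{Spontaneous stochasticity and the noise threshold\label{sec:ss}}

We regard $u$ as a random element of $C([0,t_*];\mathbb C)^{\mathbb N}$ with the product topology.

\begin{theorem}\label{th:ss}
(a) Let $0<h<1$ and $S/Re^{(1-h)/2}\to\infty$. For every sparse state with exponent $h$ and every $t_*$, $u$ converges in probability to the steady state $u^0$.

(b) In the setting of Theorem~\ref{th:main}, the laws of $u$ are tight. Every limit law is carried by solutions of the inviscid, noiseless model starting from $u^0$, and has no atom of mass above $1/3$. For fixed $\delta\le\delta_0$, two replicas with independent noises separate by $\delta$ within a time $C(T_d+\delta^\gamma)$, with probability at least $2/3-o(1)$.

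(c) Let $h_0<h<1$. A limit (\ref{eq:limit}) is deterministic for all sparse states with exponent $h$ and all horizons if and only if $S/Re^{(1-h)/2}\to\infty$.
\end{theorem}

\noindent\emph{Proof.} In (a), $T_d\to\infty$, so Theorem~\ref{th:lower} keeps the error below $\sigma^{1/2}$ up to time $t_*$.

For (b), Eq.~(\ref{eq:energy}) with $n=0$ bounds $\|u\|$ uniformly. Each $u_n-z_n$ is therefore uniformly Lipschitz in time. This gives tightness and lets us pass to the limit in the equation for each shell. By Proposition~\ref{prop}, $u_{p_1-2}$ is almost surely not identically zero under any limit law. That law is invariant under (\ref{eq:sym}), which rotates this shell by a nontrivial cube root of unity. Hence atoms come in triples of equal mass.

Now condition on one replica, and let $y=u_{p_j-2}(t_j)$. The three discs of radius $|y|/2$ centered at the rotations of $y$ are disjoint. At time $t_j$, the same shell of the other replica is equally likely to lie in each of them. So the replicas differ by at least $c_0U_j/2$ with conditional probability at least $2/3$. Choose $j$ as in the proof of Theorem~\ref{th:main}(ii).

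For (c), suppose that $T_d$ is bounded along a subsequence. The bands excluded for $p_0=0$ and for $p_0=4\lfloor g/2\rfloor$ are disjoint. A further subsequence is thus admissible for one of these two states, and (b) applies. The converse is (a). $\square$

At the threshold, where $S$ is comparable to $Re^{(1-h)/2}$, Eq.~(\ref{eq:main}) describes a delayed butterfly effect. The limiting flow rests at $u^0$ for a positive time of order $T_d$, and only then becomes random.

Part (a) also applies to Kolmogorov scaling. Take $u^0_n=k_n^{-1/3}$ on every fourth shell and $\sigma=\exp(-Re^{2/5})$. This noise vanishes much more slowly than $\exp(-Re^{1/2})$. Yet $T_d=Re^{1/10}\to\infty$, and the limit is deterministic.

\section{Discussions and conclusions\label{sec:disc}}

For the states (\ref{eq:datum}), the cascade of errors imagined by Lorenz is a theorem about the Sabra model. After the initial delay, each peak is randomized within a number of its turnover times that depends on neither the Reynolds number nor the noise. The FSLE has the scaling used in Ref.~\cite{valadao}.

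Two parts of the dimensional picture need amending. First, roughness alone does not give the usual noise criterion. Sparse states carry no energy flux, so viscosity removes their smallest eddies before these can amplify a very weak noise. This does not contradict the criterion for a sustained cascade, where such eddies are replenished. Second, the limiting scaling of the FSLE does not determine the predictability time. The bounds (\ref{eq:fsle}) are the same with and without a delay, because the delay is spent at error sizes that vanish in the limit.

Several questions remain. The near-resonance of successive peaks forces $h$ to be close to $1$, and we have not computed $h_0$. At $h=1/3$ we obtain only one side of Lorenz's law, namely that doubling takes a time at least $c\delta^2$. We have not treated the excluded bands for a fixed state, noise stronger than $Re^{-1}$, or the forced stationary regime. Nor have we shown that the limit law is unique.

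\appendix

\section{Proof of the inverse cascade of errors\label{app}}

\subsection{Conventions and linear theory}

We fix $\theta$, then a small number $\rho$, then $\beta\le1/100$. Next we take $g$ large, and only then pass to the limit. The symbol $o(1)$ refers to this last step and is uniform in $j$. In this appendix, $c$, $C$ and the constants in $O(\cdot)$ depend on $\theta$ alone.

Peak $j\le J$ is only considered at times with $\Omega_jt\le3S$; the bounds on $t_j$ below confirm that this suffices. Since $Re_j\ge g^2S$, the rates $r_p$ with $p\le p_j$ then differ from their initial values by a fraction at most $3g^{-2}$. Also $p_J+4\le N$, because $k_{p_J}\le Re^{1/(1+h)}$.

Let block $j$ consist of the shells $p_{j-1}+3,\dots,p_j+2$. The restriction of $L(0)$ to it is $\Omega_j\mathsf L$, where $\mathsf L$ is independent of $j$ and lies within $\theta$ of $\mathsf K\oplus0$ in norm. The characteristic polynomial of $\mathsf K$ is $s^4-\frac38s^2-\frac18$, with roots $\pm0.766\ldots$ and $\pm i\,0.461\ldots$. Its eigenvectors have nonzero end components, since it is tridiagonal with nonzero off-diagonal entries.

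For small $\theta$, perturbation theory \cite{kato} therefore gives a simple eigenvalue $\mu\in[3/4,4/5]$ of $\mathsf L$. Its real right and left eigenvectors $\phi,\chi$, with $\|\phi\|=\chi\cdot\phi=1$, satisfy, uniformly in $g$,
\begin{equation}
\|\chi\|\le C,\qquad|\phi_{p_j-2}|\ge c,\qquad|\chi_{p_j+2}|\ge c,\qquad
\|e^{t\mathsf L}-e^{\mu t}\phi\chi^{T}\|\le Ce^{t/4}.
\label{eq:block}
\end{equation}
We fix such a $\theta\le1/20$. Put $\mu_j=\mu\Omega_j$ and $\bar\mu_j=(\mu_j+\mu_{j-1})/2$, so that $\mu_j-\bar\mu_j$ is comparable to $\beta\Omega_j$.

Let $X_j$ be the norm of $x$ on the shells $n\le p_j+2$. On these shells let $\mathsf D$ be the direct sum of blocks $1,\dots,j$, extended by zero. With $\phi,\chi$ placed in block $j$, define
\[
a=\chi\cdot x,\qquad b=\sup_{s\ge0}e^{-\mu_{j-1}s}\|e^{s\mathsf D}(x-a\phi)\| .
\]
By (\ref{eq:block}), $X_j\le|a|+b\le CX_j$. Suppose that a function $m$ satisfies
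\begin{equation}
m\ge|x_{p_j+3}|+|x_{p_j+4}|,\qquad m\ge g^2\zeta,
\label{eq:dom}
\end{equation}
and put $Z=X_j+m$. Use units in which $\Omega_j=U_j=1$. On the shells $n\le p_j+2$, Eq.~(\ref{eq:x}) differs from $\dot x=\mathsf Dx$ by four kinds of terms. Links between blocks are $O(2^{-g}Z)$, viscous terms are $O(g^{-2}Z)$, quadratic terms are $O(Z^2)$, and noise terms are $O(\zeta(1+Z))$. Hence
\begin{equation}
|\dot a-\mu_ja|\le C(g^{-2}Z+Z^2),\qquad\dot b\le\mu_{j-1}b+C(g^{-2}Z+Z^2).
\label{eq:ab}
\end{equation}
The same inequalities hold in the units of peak $j+1$.

We say that peak $j$ \emph{fires} at time $t_j$ if the following two conditions hold.
\begin{itemize}
\item[(F1)] For $0\le t\le t_j$, we have $X_j(t)\le U_je^{\bar\mu_j(t-t_j)}$ and $\|x(t)\|\le U_j$.
\item[(F2)] There is $\alpha$ with $|\alpha|=\rho U_j$ such that, for $t_j-g^{3/2}/\Omega_j\le t\le t_j$,
\[
x_{p_j-2}(t)=\alpha\,\phi_{p_j-2}\,e^{\mu_j(t-t_j)}\,(1+\varepsilon(t)),\qquad|\varepsilon(t)|\le1/2 .
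\]
\end{itemize}

\subsection{Growth of one peak}

The first lemma says that a perturbation which has grown fast enough must follow the unstable mode. It is a version of the usual passage from linear to nonlinear instability \cite{bgs}.

\begin{lemma}\label{lem:growth}
Use units $\Omega_j=U_j=1$. Suppose that, for $t\ge t'$, $m$ satisfies (\ref{eq:dom}) and $\dot m\le m/3+10X_j$. Suppose also that $Z\le e^{-3g^{3/2}}$ on $[t',t'']$, and that
\begin{equation}
Z(t'')\ge g^2Z(t')\,e^{\bar\mu_j(t''-t')}.
\label{eq:fast}
\end{equation}
Then there is $t_j>t''$ such that (F2) holds, $Z\le1/2$ on $[t',t_j]$, the first bound in (F1) holds on $[t'',t_j]$, and
\begin{equation}
\left(\mu+O(1/g)\right)(t_j-t'')=-\ln Z(t'')+O(\ln g).
\label{eq:timing}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Put $R=b+m/g$, so that $R\le CZ$ and $Z\le|a|+gR$. While $Z\le g^{-2}$, Eq.~(\ref{eq:ab}) gives
\begin{equation}
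|\dot a-\mu a|\le\frac Cg(|a|+R),\qquad\dot R\le\mu_{j-1}R+\frac Cg(|a|+R).
\label{eq:cone}
\end{equation}
If $R>|a|$ throughout $[t',t'']$, then $R$ grows at a rate below $\bar\mu_j$ and $Z\le2gR$. This contradicts (\ref{eq:fast}), so $R\le|a|$ at some time in the interval.

In the cone $R\le|a|$, the amplitude $|a|$ grows at the rate $\mu+O(1/g)$, and
\[
\frac d{dt}\frac R{|a|}\le-c\beta\frac R{|a|}+\frac Cg,\qquad
\frac d{dt}\frac m{|a|}\le-\frac13\frac m{|a|}+C .
\]
The cone is thus invariant, and $c|a|\le Z\le2g|a|$ in it. Let $t_c$ be the time at which $|a|=e^{-2g^{3/2}}$. Then $t_c-t''\ge g^{3/2}$, so at $t_c$ we have $b\le g^{-1/2}|a|$ and $m\le C|a|$.

For $t\ge t_c$ set $E(t)=|a(t_c)|e^{\mu(t-t_c)}$, and define $t_j$ by $E(t_j)=\rho$. Then $g^{3/2}\le t_j-t_c\le3g^{3/2}$. As long as $X_j\le2E$, the inequality for $m$ gives $Z\le CE$. Integrating (\ref{eq:ab}) then yields
\[
|a(t)-a(t_c)e^{\mu(t-t_c)}|+b(t)\le C\,(g^{-1/2}+\rho)\,E(t)\qquad(t\le t_j).
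\]
Fix $\rho$, depending only on $\theta$, so that for large $g$ the right side is at most $\frac12|\phi_{p_j-2}|E$, and so that $Z\le C\rho\le1/2$. The assumption $X_j\le2E$ then persists up to $t_j$, and (F2) follows. The remaining claims follow from $X_j\le2|a|$ and the growth rate of $|a|$ on $[t'',t_c]$, and from $X_j\le2E$ afterwards. $\square$

\subsection{Thermal noise fires the first peak}

\begin{lemma}\label{lem:start}
With high probability, peak $J$ fires at a time $t_J\le2S/\Omega_J$, and
\begin{equation}
U_Je^{-\bar\mu_Jt_J}\ge\sigma^{1-c\beta}.
\label{eq:floor}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Measure time in units of $1/\Omega_J$, keeping the original amplitudes. Put $t'=S/g$ and $t''=S/\sqrt g$. Since $k_N^{-1}\le U_J\le1$, we have $S/5\le\ln(U_J/\sigma)\le S$.

Let $\Gamma(t)$ be the largest rate $r_p$ with $p\ge p_{J+1}$. Admissibility gives $Re_{J+1}\le S/g^2$. Summing over shells, $\int_0^\infty\Gamma\,dt\le2S/g^2$, and $\Gamma\le2e^{-g}\le\theta$ for $t\ge t'$. All other rates are at most $1$. By (\ref{eq:energy}),
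\begin{equation}
\|x(t)\|+\zeta\le\sigma\exp(2t+CS/g^2).
\label{eq:crude0}
\end{equation}
For $t\ge t'$, every rate with $p>p_J$ is at most $\theta$, so $\|Lx\|\le2X_J+2\theta\|x\|$. By (\ref{eq:energy}) again, $m=2\|x\|+g^2\zeta$ meets the conditions on $m$ in Lemma~\ref{lem:growth}. The smallness of $Z/U_J$ on $[t',t'']$ follows from (\ref{eq:crude0}).

It remains to check (\ref{eq:fast}). Let $y$ solve $\dot y=(L-\nu k^2)y$ with the noise of (\ref{eq:sabra}) added and $y(0)=0$. Let $P(t,s)$ be the propagator of this linear equation. Up to time $t''$ its norm is at most $e^{CS/\sqrt g}$. The difference $x+z-y$ is driven only by $B(x+z)$, so
\[
\|x+z-y\|(t'')\le Ct_*k_N\sigma^2e^{CS/\sqrt g}\le\sigma .
\]

For $s\ge t'$, the vector $P(t,s)\phi$ obeys (\ref{eq:cone}), with $m$ equal to twice its norm and with no restriction on its size. It starts in the cone $R\le|a|$. Therefore $|\chi\cdot P(t'',s)\phi|\ge e^{(\mu-C/g)(t''-s)}$.

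The variable $\chi\cdot y(t'')$ is a centered circular Gaussian. To bound its variance from below, keep only the noise injected in block $J$ during $[t',t'+1]$. In that block $\nu k_n^2\ge256^{-g}/Re_J$, and $Re_J\le256^gS$. By the Cauchy--Schwarz inequality, the variance is at least
\[
\frac{\sigma^2}{256^{2g}S}\int_{t'}^{t'+1}|\chi\cdot P(t'',s)\phi|^2ds\ \ge\ \sigma^2e^{2\mu t''-CS/g}.
\]
With probability at least $1-S^{-2}$, the modulus of this variable exceeds $1/S$ times its standard deviation. Hence $Z(t'')\ge\sigma e^{\mu t''-CS/g}$, whereas $Z(t')\le\sigma e^{CS/g}$. Since $(\mu-\bar\mu_J)t''\ge c\beta S/\sqrt g$, condition (\ref{eq:fast}) holds for large $g$.

Lemma~\ref{lem:growth} now gives $\mu t_J=\ln(U_J/\sigma)+O(S/\sqrt g)$. This implies $t_J\le2S$ and (\ref{eq:floor}). On $[0,t'']$, (F1) follows from (\ref{eq:crude0}) and (\ref{eq:floor}). On $[t'',t_J]$ it follows from Lemma~\ref{lem:growth}, since $\|x\|\le Z$. $\square$

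\subsection{Each peak fires the next}

\begin{lemma}\label{lem:relay}
Let $1\le j<J$. Suppose that peak $j+1$ fires at $t_{j+1}$, and that $\zeta=o(U_{j+1}e^{-\bar\mu_{j+1}t_{j+1}})$. Then peak $j$ fires at a time $t_j$ with $0<t_j-t_{j+1}\le2g^2/\Omega_{j+1}$.
\end{lemma}

\noindent\emph{Proof.} Use units $\Omega_{j+1}=U_{j+1}=1$ and move the origin of time to $t_{j+1}$. Only times $t\le g^3$ are needed. Write $p=p_{j+1}$, $\bar\mu=\bar\mu_{j+1}$ and $X=X_j$, and note that $\mu_{j+1}=\mu$. Let $V$ solve
\[
\dot V=V/4+2X,
\]
with $V=0$ at the initial time $-t_{j+1}$.

\emph{Step 1: the saturated shells.} Given $t\ge0$, choose $i$ with $2^i\le1+t<2^{i+1}$. Apply (\ref{eq:energy}) on $[0,t]$ with the cut $n=p-4i-1$. The part of $\bar u$ beyond the cut has norm at most $C8^i$. The remaining valley rates are at most $\theta2^{-i-1}$. Thus
\[
\frac d{dt}\|x'\|\le2X+(\theta2^{-i}+o(1))\|x'\|+o(1),\qquad\|x'(0)\|\le C8^i .
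\]
Since $\theta2^{-i}t\le2\theta$, integration gives
\begin{equation}
\|x(t)\|\le C_1(1+t)^3+V(t)\qquad(t\ge0).
\label{eq:debris}
\end{equation}
Put $M=C_1(1+t)^3$ for $t\ge0$, and $M=e^{\bar\mu t}$ for $t<0$. By (\ref{eq:debris}) and (F1), $X_{j+1}\le M+V$ at all times.

\emph{Step 2: the valley.} Consider the shells $p_j+3\le n\le p-3$. Give the index $i$ to those with $p-4i-2\le n\le p-4i+1$, so that $k_n\le2\cdot16^{-i}$. Starting from $\omega_{p-2}=1$, define weights down to $n=p_j+4$ by
\[
\omega_n=\omega_{n+1}\ \text{ if $4$ divides $n$},\qquad\omega_n=2^{-i}\omega_{n+1}\ \text{ otherwise}.
\]
Set $\omega_{p_j+3}=\omega_{p_j+4}=:\varkappa$. Then
\begin{equation}
2^{-3i^2}\le\omega_n\le2^{-3i(i-1)/2},\qquad\ln(1/\varkappa)=\tfrac32g^2\ln2+O(g).
\label{eq:weights}
\end{equation}
Put $F=C_2e^{\bar\mu t}$ for $t\le0$, and $F=C_2e^{t/4}$ for $t\ge0$. We claim that, for a large absolute constant $C_2$, we have $M\le F$ and
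\begin{equation}
|x_n|\le G_n:=\omega_nF+2V\qquad\text{throughout the valley}.
\label{eq:valley}
\end{equation}

The inequality is strict initially, and Step 1 gives it for $n=p-2$. Suppose that equality first occurs at a shell $n$ of index $i$. As $|x_n|\le M+V$, we get $\omega_nF+V\le M$. Hence $X_{j+1}\le2M$ and, by (\ref{eq:weights}), $3i^2\ge\log_2(F/M)$. The function $M\,8^{-\sqrt{\log_2(F/M)/3}}$ tends to zero, uniformly in time, as $C_2\to\infty$. So $8^{-i}M$ is as small as we wish.

Every product in $B_n$ contains one of the factors $x_{n\pm1}$, which are at most $2^iG_n+X$. The other factor is at most $2M$. Therefore
\[
|B_n(x)|\le C8^{-i}M\,(G_n+X)\le(G_n+X)/20 .
\]
By (\ref{eq:K}) and the choice of weights, $|(Lx)_n|\le2\theta G_n+\theta X$. The noise terms are $O(\zeta(1+M))=o(\varkappa F)$, by the hypothesis on $\zeta$. Viscosity only decreases $|x_n|$. In total $|x_n|$ grows at a rate less than $G_n/4+X$, while $\dot G_n\ge G_n/4+4X$. This contradiction proves (\ref{eq:valley}).

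\emph{Step 3: an upper bound at peak $j$.} By (\ref{eq:valley}), $m=2\varkappa F+4V$ satisfies (\ref{eq:dom}). For $t\ge0$ it obeys $\dot m=m/4+8X$, which implies the differential inequality required in Lemma~\ref{lem:growth}. Put $Z=X+m$ and $Q=|a|+b+V/g$. While $Z\le g^{-2}$, Eq.~(\ref{eq:ab}) gives
\[
\dot Q\le(\mu_j+C/g)\,Q+C\varkappa F .
\]
Initially $Q=0$. Moreover $F\le C_2e^{\bar\mu t}$ at all times, and $\bar\mu-\mu_j\ge c\beta$. Hence $Q\le C\beta^{-1}\varkappa e^{\bar\mu t}$, and
\begin{equation}
Z(t)\le g^2\varkappa\,e^{\bar\mu t}\qquad\text{for }t\le t'':=g^{3/2}.
\label{eq:upper}
\end{equation}
By (\ref{eq:weights}) this is below $e^{-3g^{3/2}}$, so the assumption $Z\le g^{-2}$ persists.

\emph{Step 4: the amplitude of the seed.} Freeze $L$ at the firing time $t=0$ and restrict it to the shells $n\le p-3$. This real matrix lies within $O(g^{-2})$ of the direct sum of $\mathsf D$ and a valley matrix of norm at most $\theta$. By (\ref{eq:block}), the resolvent of that sum is at most $C/\beta$ on a circle of radius $c\beta$ around its simple eigenvalue $\mu_j$. The frozen matrix therefore has a real eigenvalue $\hat\mu=\mu_j+O(1/g)$, with a left eigenvector $\psi$ proportional to $\chi+O(1/g)$. In particular, $\|\psi\|\le C|\psi_{p_j+2}|$.

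The eigenvalue equation is a three-term recursion. It determines $\psi$ from $\psi_{p-3}$, one shell at a time toward larger scales, and $\psi_n=0$ when $4$ divides $n$. Since $\psi_{p_j+2}\ne0$, also $\psi_{p-3}\ne0$. We normalize by $\psi_{p-3}L_{p-3,p-2}=1$. Each step of the recursion divides by a matrix entry of size at least $c\,2^{-i}$. Comparison with the weights gives
\begin{equation}
|\psi_n|\le C^i/\omega_n\ \text{ in the valley},\qquad\|\psi\|\le C^g/\varkappa .
\label{eq:psi}
\end{equation}

Let $A=\psi\cdot x$. From (\ref{eq:valley}) and (\ref{eq:psi}),
\begin{equation}
|A|\le C^gZ/\varkappa .
\label{eq:AZ}
\end{equation}
For $|t|\le t''$, the viscous terms, the change of $L$ and the noise are all $o(1)$, because $Re_{j+1}\to\infty$ at fixed $g$. The only entry of $L$ linking the rows $n\le p-3$ to smaller scales is $L_{p-3,p-2}$. Thus
\begin{equation}
\dot A=\hat\mu A+x_{p-2}+\psi\cdot B(x)+o(1).
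\label{eq:A}
\end{equation}
Within distance two of a valley shell $n$, all components of $x$ are at most $4^i\omega_nF+Z$. On the shells $n\le p_j+2$, $B(x)$ has norm at most $CZ^2$. Hence
\begin{equation}
|\psi\cdot B(x)|\le\sum_nC^i\omega_nF^2+C^gZ^2/\varkappa\le CF^2+C^gZ^2/\varkappa .
\label{eq:psiB}
\end{equation}
By (\ref{eq:weights}), the sum is bounded independently of $g$.

\emph{Step 5: the seed cannot be cancelled.} Multiply (\ref{eq:A}) by $e^{-\hat\mu t}$ and integrate over $[-t'',t'']$. For large $g$ there are four contributions to $e^{-\hat\mu t''}A(t'')$, besides $o(1)$.
\begin{itemize}
\item By (\ref{eq:upper}) and (\ref{eq:AZ}), the initial term is at most $C^gg^2e^{-(\bar\mu-\hat\mu)g^{3/2}}\le1$.
\item By (\ref{eq:upper}) and (\ref{eq:psiB}), the quadratic terms contribute at most $C$, since $1/2<0.7\le\hat\mu<\bar\mu$.
\item For $t\ge0$, $|x_{p-2}|\le F+V$, which contributes at most $C$.
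\item For $t\le0$, (F2) for peak $j+1$ and $0<\mu-\hat\mu\le C\beta$ give
\[
\left|\int_{-t''}^0e^{-\hat\mu t}x_{p-2}\,dt\right|\ge\frac\rho2|\phi_{p-2}|\int_{-t''}^0e^{(\mu-\hat\mu)t}dt\ge\frac{c\rho}\beta .
\]
\end{itemize}
None of $c$, $C$, $\rho$ depends on $\beta$ or $g$. We fix $\beta$ so small that the last contribution exceeds the sum of the others by at least $1$. Then $|A(t'')|\ge e^{\hat\mu t''}$, and (\ref{eq:AZ}) gives
\begin{equation}
Z(t'')\ge C^{-g}\varkappa\,e^{\hat\mu t''}.
\label{eq:lowerZ}
\end{equation}

\emph{Step 6: firing.} We have $Z(0)\le g^2\varkappa$, and $(\hat\mu-\bar\mu_j)t''\ge c\beta g^{3/2}$ is much larger than $g$. So (\ref{eq:lowerZ}) implies (\ref{eq:fast}) with $t'=0$. Lemma~\ref{lem:growth} applies and provides $t_j$ and (F2). Here $U_j=16^{gh}$, so (\ref{eq:timing}), (\ref{eq:upper}) and (\ref{eq:lowerZ}) yield
\[
\mu_jt_j=\ln(1/\varkappa)+O(g^{3/2}),\qquad\text{whence}\qquad g^2\le t_j\le2g^2 .
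\]

It remains to verify (F1). Lemma~\ref{lem:growth} gives the first bound for $t\ge t''$. For $t\le t''$, Eq.~(\ref{eq:upper}) and $\bar\mu>\bar\mu_j$ give
\[
X(t)\le\exp\left[O(g^{3/2})-(\mu_j-\bar\mu_j)t_j\right]e^{\bar\mu_j(t-t_j)}\le e^{\bar\mu_j(t-t_j)},
\]
because $(\mu_j-\bar\mu_j)t_j\ge c\beta g^2$. Finally, $\|x\|\le1$ for $t\le0$, and (\ref{eq:debris}) gives $\|x\|\le Cg^6+U_j/2\le U_j$ on $[0,t_j]$. $\square$

\subsection{Conclusion of the proof}

We return to the original units and argue by induction, starting from Lemma~\ref{lem:start}. Suppose that peaks $J,\dots,j$ have fired. Summing the delays in Lemma~\ref{lem:relay} gives $t_j-t_J\le g^3/\Omega_j$. Hence $\Omega_jt_j\le2S+g^3$, which leaves room for the next step within the range $\Omega_jt\le3S$. Also $t_j\le4T_d+g^3$, which is within the horizon if $t_*$ is large enough. By (\ref{eq:floor}),
\[
U_je^{-\bar\mu_jt_j}\ge e^{-g^3}\sigma^{1-c\beta}.
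\]
Since $\zeta=\sigma S^2$, the noise hypothesis of Lemma~\ref{lem:relay} holds uniformly in $j$, and peak $j-1$ fires in turn. Conditions (F1) and (F2), together with $\zeta=o(U_J)$, give the last two bounds of Proposition~\ref{prop}. $\square$

\end{document}
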